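\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\d}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\dist}{dist}

\title{No Removal Lemma for the $(7,4)$-Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(6,3)$-theorem of Ruzsa and Szemer\'edi is the prototypical application of the regularity method, and it has long been hoped that hypergraph regularity would settle the next case of the Brown--Erd\H{o}s--S\'os conjecture, the $(7,4)$-problem. We show that the counting and removal statements one would expect from such a proof are false. There are linear $3$-uniform hypergraphs with $\Omega(n^2)$ edges and only $o(n^3)$ configurations of four edges on seven vertices, in which destroying these configurations requires deleting almost every edge.

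The same mechanism yields $n$-vertex graphs with $n^2/(\log n)^{O(1)}$ edges that can be colored with $n$ colors so that every $4$-cycle is rainbow. This replaces the Behrend-type bound $n^2/e^{O(\sqrt{\log n})}$ in a 1989 problem of Burr, Erd\H{o}s, Graham and S\'os by one that is optimal up to a polylogarithmic factor.
\end{abstract}

\section{Introduction}

One of the first applications of Szemer\'edi's regularity lemma was the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RuzsaSz}. Call a set of $e$ edges spanning at most $v$ vertices a \emph{$(v,e)$-configuration}. The theorem says that every $n$-vertex $3$-uniform hypergraph ($3$-graph for short) with $\Omega(n^2)$ edges contains a $(6,3)$-configuration. The Brown--Erd\H{o}s--S\'os conjecture~\cite{BES} predicts the same for $(e+3,e)$-configurations and every $e\ge3$. It is well known that one may assume the $3$-graph to be \emph{linear}, meaning that two edges share at most one vertex. The first open case is the \emph{$(7,4)$-problem}.

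Since the $(6,3)$-theorem is a form of the triangle removal lemma, the natural tool for the next cases is the hypergraph regularity method of Gowers~\cite{Gowers} and of Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RodlSk}. The method has indeed produced approximate versions of the conjecture, due to Solymosi and Solymosi~\cite{SolSol} and to Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS}. Through the multidimensional Szemer\'edi theorem and related results, the conjecture is also known for $3$-graphs coming from groups~\cite{Solymosi,NST,Long,Wong}. Moshkovitz and Shapira~\cite{MS} determined the price of the method by showing that regular partitions of $k$-graphs require Ackermann-type bounds. Here we ask about its reach: whatever the price, can it handle the $(7,4)$-problem the way it handles the $(6,3)$-problem?

The regularity method finds a configuration by \emph{counting} it, and so it finds a positive proportion of the number of copies present in a random-like object. For instance, the triangle removal lemma shows that a linear $3$-graph with $\Omega(n^2)$ edges has $\Omega(n^3)$ many $(6,3)$-configurations. For $(7,4)$-configurations the corresponding number is again $\Theta(n^3)$. One would therefore expect a proof of the $(7,4)$-conjecture by regularity, be it through a removal lemma or through a counting lemma for sparse hypergraphs (see~\cite{BRRS} for a recent one), to produce $\Omega(n^3)$ of them. Our first result, whose formal version is Theorem~\ref{theo:main}, shows that no argument can do so.

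\begin{theo}{\bf[Main result, informal statement]}\label{theo:informal}
There are linear $3$-graphs with $\Omega(n^2)$ edges that contain only $o(n^3)$ many $(7,4)$-configurations, and yet cannot be made free of them without deleting almost all of their edges.
\end{theo}

Thus, either the $(7,4)$-conjecture is false, or it is true for a reason that does not force a positive density of configurations. In both cases there is no removal lemma for $(7,4)$-configurations.

Our second result concerns the best known strengthening of the $(7,4)$-conjecture. A subgraph of an edge-colored graph is \emph{rainbow} if its edges have distinct colors. Burr, Erd\H{o}s, Graham and S\'os~\cite{BEGS} asked whether an $n$-vertex graph with $\Omega(n^2)$ edges can be colored with $O(n)$ colors so that every $4$-cycle is rainbow. A negative answer would imply the $(7,4)$-conjecture; see Gy\'arf\'as and S\'ark\"ozy~\cite{GS}. S\'ark\"ozy and Selkow~\cite{SS} gave a negative answer when the $4$-cycle is replaced by a connected bipartite graph that is not complete bipartite. As far as we know, the densest colorings constructed so far have $n^2/e^{\Theta(\sqrt{\log n})}$ edges and come from Behrend's construction~\cite{Behrend,RuzsaSz}. We show that this is far from the truth (see Theorem~\ref{theo:rainbow}).

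\begin{theo}{\bf[Informal statement]}\label{theo:rainbow-informal}
There are $n$-vertex graphs with $n^2/(\log n)^{O(1)}$ edges that can be colored with $n$ colors so that every $4$-cycle is rainbow.
\end{theo}

Theorem~\ref{theo:rainbow-informal} also shows that at polylogarithmic densities the saving in Theorem~\ref{theo:informal} becomes polynomial.

\begin{coro}\label{coro:poly}
For every large enough $n$ there is an $n$-vertex linear $3$-graph with at least $n^2/(\log n)^{81}$ edges and at most $n^{8/3}$ many $(7,4)$-configurations.
\end{coro}

We stress that we settle neither the $(7,4)$-conjecture nor the question of~\cite{BEGS} at constant density. Nor do we improve the lower bound on the size of $3$-graphs with no $(7,4)$-configuration at all.

\subsection{Paper overview}

Section~\ref{sec:define} reformulates both problems in terms of \emph{crossing pairs}, states the results formally, and explains the idea common to the two constructions. Section~\ref{sec:main} proves Theorem~\ref{theo:main} by an explicit algebraic construction. Section~\ref{sec:rainbow} proves Theorem~\ref{theo:rainbow} and Corollary~\ref{coro:poly} by a random geometric one. All logarithms are natural.

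\paragraph{How is this paper related to earlier constructions:}
Fixing the value of a quadratic function and appealing to convexity goes back to Behrend~\cite{Behrend}. The use we make of it at the end of Section~\ref{sec:rainbow} is close to that of Alon, Moitra and Sudakov~\cite{AMS}. Restricting an inner product to an arc modulo the dimension, as we do in Section~\ref{sec:main}, is an idea from the construction of large induced matchings by Fischer et al.~\cite{FLNRRS}. Building dense graphs from nearly orthogonal points on a sphere originates with Bollob\'as and Erd\H{o}s~\cite{BE}. Our color classes are what communication complexity calls fooling sets (see~\cite{DHS}). The new ingredient is the use of maps that are almost, but not exactly, antisymmetric.

\section{Crossing Pairs and Proof Overview}\label{sec:define}

\subsection{Preliminary definitions}

A \emph{system} is a linear $3$-partite $3$-graph $H$ on vertex classes $(X,Y,Z)$. We write its edges as triples $(x,y,z)$ and denote their number by $e(H)$. The system has \emph{order} $N$ if $|X|=|Y|=|Z|=N$. A pair of vertices is \emph{covered} if it lies in an edge.

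\begin{definition}[crossing pair]\label{def:cross}
An ordered pair of edges $(x,y,z),(x',y',z)$ with the same vertex in $Z$ is \emph{$Z$-crossing} if both $xy'$ and $x'y$ are covered. The pair is \emph{trivial} if the two edges are equal. We denote by $\cro_Z(H)$ the number of $Z$-crossing pairs, trivial ones included. The numbers $\cro_X(H)$ and $\cro_Y(H)$ are defined analogously.
\end{definition}

By linearity, a $Z$-crossing pair is determined by $(x,x',z)$. Hence a system of order $N$ satisfies
\begin{equation}\label{eq:trivial}
\cro_X(H),\ \cro_Y(H),\ \cro_Z(H)\le N^3 \;.
\end{equation}
Viewing $Z$ as a set of colors, a system is the same thing as a properly edge-colored bipartite graph on $(X,Y)$. Every $4$-cycle of this graph is rainbow if and only if every $Z$-crossing pair is trivial.

The following two simple claims are proved in Subsection~\ref{subsec:deferred}.

\begin{claim}\label{claim:structure}
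In a system $H$, the $(7,4)$-configurations are precisely the sets consisting of a nontrivial $X$-, $Y$- or $Z$-crossing pair together with the two edges that witness its being crossing. In particular, their number is at most $\cro_X(H)+\cro_Y(H)+\cro_Z(H)$.
\end{claim}

The \emph{product} $H_1\times H_2$ of two systems has vertex classes $(X_1\times X_2,\,Y_1\times Y_2,\,Z_1\times Z_2)$. A triple is an edge of the product if its projections are edges of $H_1$ and of $H_2$.

\begin{claim}\label{claim:product}
\
\begin{enumerate}
\item The product $H_1\times H_2$ is a system with $e(H_1)e(H_2)$ edges, and each of $\cro_X,\cro_Y,\cro_Z$ is multiplicative under products.
\item Suppose there is a system $H$ of order $N$ with $e(H)\ge\alpha N^2$ and $\cro_Z(H)\le\beta N^3$. Then there is a system $H^*$ of order $N^3$ with $e(H^*)\ge\alpha^3N^6$ for which each of $\cro_X(H^*)$, $\cro_Y(H^*)$, $\cro_Z(H^*)$ is at most $\beta N^9$.
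\end{enumerate}
\end{claim}

\subsection{Formal statement of the main results}

\begin{theo}[Main result]\label{theo:main}
For every large enough $n$ there is an $n$-vertex linear $3$-graph $H_n$ with the following properties:
\begin{enumerate}
\item\label{item:dense} $H_n$ has at least $n^2/1200$ edges,
\item\label{item:few} $H_n$ has at most $n^{3-1/(400\log\log n)}$ many $(7,4)$-configurations,
\item\label{item:far} for every $\eta>0$ and $n\ge n_0(\eta)$, every set of at least $\eta n^2$ edges of $H_n$ contains a $(7,4)$-configuration.
\end{enumerate}
\end{theo}

\begin{theo}[Rainbow $4$-cycles]\label{theo:rainbow}
For every large enough $n$ there is a bipartite graph with $n$ vertices in each class and at least $n^2/(\log n)^{27}$ edges, and a proper coloring of its edges with at most $n$ colors, such that every $4$-cycle is rainbow.
\end{theo}

Any two edges of a complete bipartite graph either meet or lie in a common $4$-cycle. So in Theorem~\ref{theo:rainbow} every complete bipartite subgraph is rainbow as well. We made no attempt to optimize the constants.

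\subsection{The core idea and proof overview}

Given a function $f$ on $X\times Y$ and two edges $(x,y,z),(x',y',z)$, put
\begin{equation}\label{eq:mixed}
\partial f=f(x,y)+f(x',y')-f(x,y')-f(x',y) \;.
\end{equation}
Suppose we keep only those edges on which $f$ lies in some short interval. Then $\partial f$ is small for every $Z$-crossing pair that remains. We thus look for a dense system and a function $f$ for which $\partial f$ is usually large.

\paragraph{Where does Behrend's construction lose?}
Let $X,Y\subseteq\R^d$, let $f(x,y)=\ip{x}{y}$, and suppose that the edges through $z$ satisfy $y=\s x+c$, with $\s$ a linear map and $c$ a vector, both depending on $z$. Then
$$\partial f=\ip{x-x'}{\s(x-x')} \;.$$
Behrend's construction corresponds to $\s=I$, so that $\partial f=\|x-x'\|^2$. But then $x$ and $y$ are correlated in every coordinate, and only a $2^{-\Omega(d)}$ fraction of the pairs is covered.

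\paragraph{How do we avoid this loss?}
The quantity $\partial f$ depends only on the symmetric part of $\s$. We may therefore take $\s$ to have a small positive definite symmetric part and a large antisymmetric part that varies with $z$. The former keeps $\partial f$ positive, while the latter makes $y$ look independent of $x$. In Section~\ref{sec:rainbow}, $\s$ is a random rotation by slightly less than a right angle. In Section~\ref{sec:main} we use a discrete analogue, in which the variation with $z$ comes from signs and from translations.

\paragraph{Why does this not apply to the $(6,3)$-problem?}
A lower bound on $\partial f$ only shows that one of the two pairs $xy'$, $x'y$ is uncovered. This suffices to destroy a $(7,4)$-configuration, whereas destroying all $(6,3)$-configurations requires both pairs to be uncovered.

\paragraph{Why does Theorem~\ref{theo:rainbow} not give a $(7,4)$-free $3$-graph?}
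Both constructions treat the class $Z$ differently from $X$ and $Y$. To handle all three kinds of crossing pairs we multiply three copies of the construction, and a pair that is trivial in one factor need not be trivial in the product.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

\subsection{The key construction}

\begin{lemma}\label{lemma:key}
Let $d$ be a positive multiple of $5$ and put $N=(2d)^d$. There is a system $H$ of order $N$ with $e(H)\ge N^2/5$ and $\cro_Z(H)\le2e^{-d/50}N^3$.
\end{lemma}

\begin{proof}
Let each of $X,Y,Z$ be a copy of $\{0,1\}^d\times\Z_d^d$, and write their elements as
$$x=(p,u)\;,\qquad y=(q,w)\;,\qquad z=(r,v) \;.$$
Put $s_j=(-1)^{r_j}$. Let $L$ consist of the triples $(x,y,z)$ that satisfy, for every $1\le j\le d$,
\begin{equation}\label{eq:latin}
q_j=r_j+s_jp_j \qquad\text{and}\qquad w_j\equiv s_ju_j+p_j+v_j \pmod d \;.
\end{equation}
The first equation says that $p_j+q_j+r_j$ is even, so any two of $p,q,r$ determine the third. Once $p,q,r$ are known, any two of $u,v,w$ determine the third. Hence $L$ is a system with $N^2$ edges.

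Define $f\colon X\times Y\to\Z_d$ by
$$f(x,y)=\sum_{j=1}^d\big(p_jw_j-q_ju_j\big) \;.$$
Consider two edges $(x,y,z),(x',y',z)$ of $L$, with $x'=(p',u')$ and $y'=(q',w')$. By~(\ref{eq:latin}),
$$q_j-q_j'=s_j(p_j-p_j') \qquad\text{and}\qquad w_j-w_j'\equiv s_j(u_j-u_j')+(p_j-p_j') \pmod d\;.$$
Recalling~(\ref{eq:mixed}), we deduce that
\begin{equation}\label{eq:hamming}
\partial f\equiv\sum_{j=1}^d\Big((p_j-p_j')(w_j-w_j')-(q_j-q_j')(u_j-u_j')\Big)\equiv\sum_{j=1}^d(p_j-p_j')^2=\dist(p,p') \pmod d\;,
\end{equation}
where $\dist$ is the Hamming distance.

Partition $\Z_d$ into five arcs, each consisting of $d/5$ consecutive residues. By averaging, one of the arcs $I$ satisfies $f(x,y)\in I$ for at least $N^2/5$ edges $(x,y,z)$ of $L$. Let $H$ consist of these edges.

Suppose $(x,y,z),(x',y',z)$ is a $Z$-crossing pair of $H$. Then all four values of $f$ in~(\ref{eq:mixed}) lie in $I$, so $\partial f$ is congruent to an integer of absolute value less than $2d/5$. Since $0\le\dist(p,p')\le d$, it follows from~(\ref{eq:hamming}) that $\dist(p,p')$ is either less than $2d/5$ or greater than $3d/5$. By Hoeffding's inequality, this holds for at most a
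$$2\exp\big(-2(d/10)^2/d\big)=2e^{-d/50}$$
fraction of the pairs $(p,p')$. As a $Z$-crossing pair is determined by $(x,x',z)$, the bound on $\cro_Z(H)$ follows.
\end{proof}

\subsection{Putting everything together}

Item~\ref{item:far} of Theorem~\ref{theo:main} will follow from a special case of the multidimensional Szemer\'edi theorem, which we apply in the same way as Solymosi~\cite{Solymosi}.

\begin{fact}[Furstenberg--Katznelson~\cite{FK}]\label{fact:square}
For every $\eta>0$ and $m\ge m_0(\eta)$, every subset of $\{0,\ldots,m-1\}^2$ of size at least $\eta m^2$ contains four points $(a,b)$, $(a+h,b)$, $(a,b+h)$, $(a+h,b+h)$ with $h\ge1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $d$ be the largest multiple of $5$ with $(2d)^{3d}\le\sqrt n$. For large $n$ we have
\begin{equation}\label{eq:d}
d\ge\frac{\log n}{8\log\log n} \;.
\end{equation}
Put $N=(2d)^d$ and $m=\lfloor n/(3N^3)\rfloor$. Let $H^*$ be the system of order $N^3$ obtained by applying Claim~\ref{claim:product} to the system of Lemma~\ref{lemma:key}. Let $T$ be the system of order $m$ with edges $(a,b,a+b)$ for $a,b\in\Z_m$. The product $H^*\times T$ has order $M=N^3m$, where $n/3-\sqrt n\le M\le n/3$. We obtain $H_n$ by adding $n-3M$ isolated vertices to it.

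Item~\ref{item:dense} holds since $e(H_n)\ge M^2/125\ge n^2/1200$ for large $n$.

By Claim~\ref{claim:product}, together with~(\ref{eq:trivial}) applied to $T$, the product has at most $2e^{-d/50}M^3$ crossing pairs of each of the three kinds. By Claim~\ref{claim:structure} and~(\ref{eq:d}), the number of $(7,4)$-configurations in $H_n$ is at most
$$6e^{-d/50}M^3\le e^{-d/50}n^3\le n^{3-1/(400\log\log n)} \;.$$
This proves Item~\ref{item:few}.

For Item~\ref{item:far}, note that the edges of $H_n$ are partitioned into $e(H^*)$ copies of $T$, and that $e(H^*)m^2\le n^2$. So a set $E$ of at least $\eta n^2$ edges contains at least $\eta m^2$ edges of one of these copies. We have $m\ge\sqrt n/3-1$, so for $n\ge n_0(\eta)$ Fact~\ref{fact:square} applies. It gives four edges of $E$ in this copy, corresponding to $(a,b)$, $(a+h,b)$, $(a,b+h)$ and $(a+h,b+h)$. They use two vertices of the first class, two of the second, and at most three of the third. Hence they form a $(7,4)$-configuration.
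\end{proof}

\subsection{Deferred proofs: properties of systems}\label{subsec:deferred}

\begin{proof}[Proof of Claim~\ref{claim:structure}]
Let $(x,y,z),(x',y',z)$ be a nontrivial $Z$-crossing pair. By linearity $x\ne x'$ and $y\ne y'$. So these two edges and the edges covering $xy'$ and $x'y$ are four distinct edges on at most seven vertices. The same holds for the other two kinds of crossing pairs.

Conversely, consider a $(7,4)$-configuration. Suppose that some vertex, say $z\in Z$, lies in three of its edges. These edges already span seven vertices, of which only $z$ belongs to $Z$. The fourth edge lies inside these seven vertices, so it contains $z$ and shares a second vertex with one of the three edges. This contradicts linearity.

Hence all degrees in the configuration are at most $2$. They sum to $12$ over at most seven vertices, so at least five vertices have degree $2$. By linearity, at least five of the six pairs of edges intersect. Therefore two of the edges meet each other and also meet each of the remaining two. Without loss of generality they are $(x,y,z)$ and $(x',y',z)$. Each of the remaining two edges avoids $z$ and meets both $\{x,y\}$ and $\{x',y'\}$, so it contains $xy'$ or $x'y$. By linearity, one of them contains $xy'$ and the other contains $x'y$, as required.
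\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:product}]
Two vertices of an edge of $H_1\times H_2$ determine both of its projections, so the product is linear. A pair of vertices is covered in the product if and only if both of its projections are covered. Hence a pair of edges is $Z$-crossing if and only if both of its projections are (possibly trivial) $Z$-crossing pairs. The same holds for $X$ and $Y$. This proves the first item.

For the second item, let $H^*$ be the product of the three systems obtained from $H$ by cyclically permuting its vertex classes. For each class of $H^*$ there is a factor in which this class plays the role of $Z$. That factor contributes at most $\beta N^3$ to the corresponding number of crossing pairs. By~(\ref{eq:trivial}), each of the other two factors contributes at most $N^3$.
\end{proof}

\section{Dense Colorings with Only Rainbow $4$-Cycles}\label{sec:rainbow}

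In this section we prove Theorem~\ref{theo:rainbow} and Corollary~\ref{coro:poly}. We will restrict the values of two functions. The first forces the two edges of a crossing pair to be very close to each other. The second rules out crossing pairs that are so close.

\subsection{Basic facts}

We write $\|\cdot\|$ for the Euclidean norm.

\begin{claim}\label{claim:cap}
Let $m\ge2$ and let $\xi$ be uniformly distributed on the unit sphere of $\R^m$. For every $p\in\R^m$ and $0<r<1$ we have $\Pr(\|\xi-p\|\le r)\le\frac12r^{m-1}$.
\end{claim}

\begin{proof}
We may assume that $p\ne0$, as otherwise the event is empty. The angle $\theta$ between $\xi$ and $p$ has density proportional to $\sin^{m-2}\theta$ on $[0,\pi]$. Suppose $\|\xi-p\|\le r$. Then $\theta<\pi/2$. Moreover $\sin\theta\le r$, since $\sin\theta$ is the distance from $\xi$ to the line spanned by $p$. The claim now follows from
\[
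\int_0^{\arcsin r}\sin^{m-2}\theta\,d\theta
=r^{m-1}\int_0^1\frac{s^{m-2}}{\sqrt{1-r^2s^2}}\,ds
\le r^{m-1}\int_0^1\frac{s^{m-2}}{\sqrt{1-s^2}}\,ds
=\frac{r^{m-1}}{2}\int_0^{\pi}\sin^{m-2}\theta\,d\theta \;.\qedhere
\]
\end{proof}

Let $d\ge4$ be even and put $\rho=1/\sqrt d$. Fix a $d\times d$ matrix $J_0$ that is both orthogonal and antisymmetric, such as a direct sum of $d/2$ rotations by a right angle.

\begin{definition}[random twist]
A \emph{random twist} is the matrix $\s=\rho I+\sqrt{1-\rho^2}\,J$, where $J=QJ_0Q^T$ and $Q$ is a Haar-random orthogonal matrix.
\end{definition}

\begin{claim}\label{claim:twist}
A random twist $\s$ is always orthogonal and satisfies
\begin{equation}\label{eq:monotone}
\ip{v}{\s v}=\rho\|v\|^2\qquad\text{for every } v\in\R^d \;.
\end{equation}
Moreover, for every unit vector $x$, every $y\in\R^d$ and every $0<r\le1/2$,
\begin{equation}\label{eq:spread}
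\Pr\big(\|y-\s x\|\le r\big)\le r^{d-2} \;.
\end{equation}
\end{claim}

\begin{proof}
The first two assertions follow from $J^T=-J$ and $J^TJ=I$. The vector $Jx$ is a unit vector orthogonal to $x$. If $U$ is an orthogonal matrix fixing $x$, then $UJU^T$ has the same distribution as $J$, and so $UJx$ has the same distribution as $Jx$. Thus $Jx$ is uniform on the unit sphere of the $(d-1)$-dimensional space $x^\perp$.

Let $\bar y$ be the orthogonal projection of $y$ onto $x^\perp$. If $\|y-\s x\|\le r$ then $\|\bar y-\sqrt{1-\rho^2}\,Jx\|\le r$. By Claim~\ref{claim:cap}, this has probability at most
\[
\frac12\Big(\frac{r}{\sqrt{1-1/d}}\Big)^{d-2}\le\frac{\sqrt e}{2}\,r^{d-2}\le r^{d-2} \;.\qedhere
\]
\end{proof}

\subsection{The random coloring}

\paragraph*{Set-up.}
Let $n$ be large and let $d$ be the smallest positive even integer with $n\le d^{4d-6}$. By minimality $n>(d-2)^{4d-14}$, so for large $n$,
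\begin{equation}\label{eq:n}
d^{4d-15}\le n\le d^{4d-6}\qquad\text{and}\qquad d\le\log n \;.
\end{equation}
Put
$$\d=d^{-4}\;,\qquad R=d^{-2}\;,\qquad\lambda=1+1/d\;,\qquad a=d^{2d-5}\;,\qquad b=\lfloor n/a\rfloor \;.$$
We record for later use that
\begin{equation}\label{eq:params}
n/2\le ab\le n\;,\qquad b\le d^{2d-1}\;,\qquad\lambda^d\le e\;,\qquad R+\d+3\d\sqrt d\le\lambda R \;.
\end{equation}
The last inequality holds because $\lambda R-R=d\d$.

Choose the following objects, all independently:
\begin{itemize}
\item points $x_1,\ldots,x_n$, uniform on the unit sphere of $\R^d$,
\item points $y_1,\ldots,y_n$, uniform in the ball of radius $\lambda$ about the origin,
\item random twists $\s_1,\ldots,\s_a$,
\item points $c_1,\ldots,c_b$, uniform in the ball of radius $R$ about the origin.
\end{itemize}

\begin{definition}[good quadruple]\label{def:good}
A quadruple $(i,j,k,\ell)\in[n]\times[n]\times[a]\times[b]$ is \emph{good} if
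\begin{equation}\label{eq:incident}
\|y_j-\s_kx_i-c_\ell\|\le\d
\end{equation}
and the following four conditions hold:
\begin{enumerate}
\item[$(G1)$] $\|y_j-\s_kx_{i'}-c_\ell\|>\lambda\d$ for every $i'\ne i$,
\item[$(G2)$] $\|y_{j'}-\s_kx_i-c_\ell\|>\lambda\d$ for every $j'\ne j$,
\item[$(G3)$] $\|y_j-\s_{k'}x_i\|>\lambda R$ for every $k'\ne k$,
\item[$(G4)$] $\|y_j-\s_kx_i-c_{\ell'}\|>\d$ for every $\ell'\ne\ell$.
\end{enumerate}
\end{definition}

Note that~(\ref{eq:incident}) implies
\begin{equation}\label{eq:near}
\|y_j-\s_kx_i\|\le R+\d \;.
\end{equation}

\begin{claim}\label{claim:many}
The expected number of good quadruples is at least $n^2d^{-15}/11$.
\end{claim}

\begin{proof}
Fix a quadruple $(i,j,k,\ell)$. Since $1+R+\d\le\lambda$, the ball of radius $\d$ about $\s_kx_i+c_\ell$ lies inside the ball from which $y_j$ is chosen. Hence~(\ref{eq:incident}) holds with probability $(\d/\lambda)^d\ge\d^d/e$.

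Now condition on any values of $x_i,y_j,\s_k,c_\ell$. The other random objects are independent of these, so we may bound the probability that each of the four conditions fails by a union bound, using~(\ref{eq:n}) and~(\ref{eq:params}).
\begin{itemize}
\item By Claim~\ref{claim:cap} with $p=\s_k^{-1}(y_j-c_\ell)$, condition $(G1)$ fails with probability at most $n(\lambda\d)^{d-1}\le e/d^{2}$.
\item By comparing volumes, condition $(G2)$ fails with probability at most $n\d^d\le1/d^{6}$.
\item By~(\ref{eq:spread}), condition $(G3)$ fails with probability at most $a(\lambda R)^{d-2}\le e/d$.
\item By comparing volumes, condition $(G4)$ fails with probability at most $b(\d/R)^d\le1/d$.
\end{itemize}
For large $d$ these add up to less than $1/2$. The expected number of good quadruples is therefore at least
\[
n^2\cdot ab\cdot\frac{\d^d}{2e}\ge\frac{n^3d^{-4d}}{4e}\ge\frac{n^2d^{-15}}{11} \;.\qedhere
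\]
\end{proof}

Fix an outcome with at least $n^2d^{-15}/11$ good quadruples. Let $G_0$ be the bipartite graph on two copies of $[n]$ that has an edge $(i,j)$ of color $(k,\ell)$ for every good quadruple $(i,j,k,\ell)$.

Each pair $(i,j)$ lies in at most one good quadruple. Indeed, $k$ is unique by $(G3)$ and~(\ref{eq:near}), since $R+\d\le\lambda R$, and then $\ell$ is unique by $(G4)$. So the coloring is well defined, and $G_0$ has at least $n^2d^{-15}/11$ edges. The coloring is proper by $(G1)$ and $(G2)$, and it uses at most $ab\le n$ colors.

\subsection{Destroying the crossing pairs}

\begin{proof}[Proof of Theorem~\ref{theo:rainbow}]
For an edge $(i,j)$ of $G_0$ of color $(k,\ell)$ put
$$f(i,j)=\ip{x_i}{y_j}\qquad\text{and}\qquad g(i,j)=\|y_j-\s_kx_i\|^2 \;.$$
By~(\ref{eq:monotone}) and~(\ref{eq:near}), $f$ takes values in $[\rho-2R,\rho+2R]$ and $g$ takes values in $[0,4R^2]$. Split the first range into $4d^6$ intervals of length $\d^2$, and the second into $4d^5$ intervals of length $\d^2/d$. By averaging, $G_0$ has a subgraph $G$ with at least
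$$\frac{n^2d^{-15}}{11\cdot16d^{11}}\ge\frac{n^2}{(\log n)^{27}}$$
edges on which
\begin{equation}\label{eq:tests}
\text{any two values of $f$ differ by at most $\d^2$, and any two values of $g$ by at most $\d^2/d$.}
\end{equation}
We will show that every $4$-cycle of $G$ is rainbow.

Suppose not. As the coloring is proper, there are edges $(i,j)$ and $(i',j')$ of $G$ of the same color $(k,\ell)$, with $i\ne i'$ and $j\ne j'$, such that $(i,j')$ and $(i',j)$ are also edges of $G$. Abbreviate
$$x=x_i\;,\quad x'=x_{i'}\;,\quad y=y_j\;,\quad y'=y_{j'}\;,\quad\s=\s_k\;,\quad c=c_\ell\;,\quad\Delta=x-x' \;.$$

We first claim that
\begin{equation}\label{eq:close}
\|\Delta\|\le3\d\sqrt d \;.
\end{equation}
Applying~(\ref{eq:incident}) to $(i,j)$ and to $(i',j')$, we see that $y-y'$ is within distance $2\d$ of $\s\Delta$. Therefore, by~(\ref{eq:monotone}) and~(\ref{eq:tests}),
$$\rho\|\Delta\|^2-2\d\|\Delta\|\le\ip{\Delta}{y-y'}=f(i,j)+f(i',j')-f(i,j')-f(i',j)\le2\d^2 \;.$$
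If we had $\|\Delta\|>3\d/\rho$, the left-hand side would exceed $\d\|\Delta\|>3\d^2$. This proves~(\ref{eq:close}).

Next we claim that the edges $(i,j')$ and $(i',j)$ use the same twist $\s$. Since $\s$ is orthogonal, it follows from~(\ref{eq:near}), (\ref{eq:close}) and~(\ref{eq:params}) that
$$\|y'-\s x\|\le\|y'-\s x'\|+\|\Delta\|\le R+\d+3\d\sqrt d\le\lambda R \;.$$
By condition $(G3)$ for the edge $(i,j')$, the first coordinate of its color must be $k$. The same argument applies to $(i',j)$. Hence
$$g(i,j')=\|y'-\s x\|^2\qquad\text{and}\qquad g(i',j)=\|y-\s x'\|^2 \;.$$

Finally, put $D=g(i,j')+g(i',j)-g(i,j)-g(i',j')$. On the one hand, (\ref{eq:tests}) gives $D\le2\d^2/d$. On the other hand, expanding the squares gives $D=2\ip{\s\Delta}{y-y'}$, an expression that does not change when $c$ is subtracted from both $y$ and $y'$. Thus
$$D=\|y'-\s x-c\|^2+\|y-\s x'-c\|^2-\|y-\s x-c\|^2-\|y'-\s x'-c\|^2 \;.$$
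The first two terms exceed $\lambda^2\d^2$, by conditions $(G2)$ and $(G1)$ for the edge $(i,j)$. Each of the two subtracted terms is at most $\d^2$, by~(\ref{eq:incident}). We conclude that $D>2(\lambda^2-1)\d^2>4\d^2/d$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:poly}]
Put $N=\lfloor(n/3)^{1/3}\rfloor$. View the colored graph of Theorem~\ref{theo:rainbow}, with $N$ vertices in each class, as a system $H$ of order $N$, adding unused colors if necessary. All of its $Z$-crossing pairs are trivial, so $\cro_Z(H)=e(H)\le N^2$.

Apply Claim~\ref{claim:product} with $\alpha=(\log N)^{-27}$ and $\beta=1/N$. We obtain a system on $3N^3\le n$ vertices that, for large $n$, has at least $N^6/(\log N)^{81}\ge n^2/(\log n)^{81}$ edges. By Claim~\ref{claim:structure} it has at most $3N^8\le n^{8/3}$ many $(7,4)$-configurations. Adding isolated vertices completes the proof.
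\end{proof}

\end{document}
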